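\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fX}{\mathfrak X}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\PV}{\mathrm{PV}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Chiral $W$-Gravity and the Classification of Quantizations of Affine $W$-algebras}
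\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all deformation quantizations of the classical affine $W$-algebra attached to a simple Lie algebra $\fg$, an arbitrary nilpotent $f$, and a level $k\neq0$.
Each one is the boundary algebra of Chern--Simons theory with a generalized oper boundary condition, at a unique formal level $k(\hbar)$.
This algebra is the affine $W$-algebra at level $k(\hbar)-h^\vee\hbar$.
The proof rests on a local canonical transformation that splits Chern--Simons theory into chiral $W$-gravity and contractible fields, compatibly with the boundary conditions.
It also shows that the variational Poisson cohomology of the classical $W$-algebra is $H^\bullet(\fg)\oplus H^{\bullet+1}(\fg)$, independently of $f$.
This extends work of Garner, Williams and Balduf, who construct a quantization for principal $f$ and compare the two bulk theories for $\mathfrak{sl}_2$.
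\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poisson vertex algebras arise as classical limits of vertex algebras, and deformation quantization asks which vertex algebras have a prescribed limit.
Khan and Zeng \cite{KZ} attach to each freely generated Poisson vertex algebra a three-dimensional field theory that carries the algebra on its boundary.
This is the holomorphic-topological Poisson sigma model, an instance of the universal bulk construction of \cite{BY}.
One hopes to quantize the algebra by quantizing the model.

This can fail.
Khan \cite{Kh} has found a Poisson vertex algebra that has no quantization and whose sigma model has a two-loop anomaly.
The obstruction theories of \cite{BN,Kh} express both existence and uniqueness through Poisson cohomology, which must be computed case by case.
Bakalov, De Sole and Kac \cite{BDSK} computed it for free fields, affine algebras and the Virasoro algebra.
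On the quantum side, Kovalchuk and Qi \cite{KQ} found the first-order deformations of the Heisenberg, affine, Virasoro and $W_3$ vertex algebras.
We know of no such computation for general $W$-algebras.

Garner, Williams and Balduf \cite{GWB} treat the classical $W$-algebra of a simple Lie algebra $\fg$ and a principal nilpotent.
They realize it on an oper boundary of Chern--Simons theory, quantize in the holomorphic gauge of \cite{GW}, and obtain the quantum $W$-algebra at level $k-h^\vee\hbar$.
For $\mathfrak{sl}_2$ they also compare Chern--Simons theory with chiral gravity, the sigma model of the $W$-algebra itself.
They leave open the non-principal case and the comparison in higher rank.

In this work $f$ is any nilpotent element of any simple $\fg$, and its grading need not be even.
We first extend the boundary computation to the classical $W$-algebra $\CW_k(\fg,f)$ (Theorem~\ref{thm:boundary}).
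The outcome is the one expected in \cite{GR}.
Our main result is the converse: for $k\neq0$, nothing else quantizes $\CW_k(\fg,f)$.
More precisely, the map
\begin{equation}
\begin{aligned}
k+\hbar\C\hh&\longrightarrow\{\text{quantizations of }\CW_k(\fg,f)\}/\cong,\\
k(\hbar)&\longmapsto W_{k(\hbar)-h^\vee\hbar}(\fg,f)
\end{aligned}
\end{equation}
is a bijection (Theorem~\ref{thm:main}).
No grading or conformal structure is assumed on the quantization.

The key step is a comparison of bulk theories.
We call the sigma model of $\CW_k(\fg,f)$ \emph{chiral $W$-gravity}.
We construct a local canonical transformation that turns Chern--Simons theory near the nilpotent background into $W$-gravity plus a decoupled contractible sector.
It carries the oper boundary condition to the Dirichlet one (Theorem~\ref{thm:bulk}).
Even for $\mathfrak{sl}_2$, this replaces the zigzag of quasi-isomorphisms in \cite{GWB} by a splitting of the action.
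For $k\neq0$ the splitting gives the variational Poisson cohomology (Theorem~\ref{thm:cohomology}):
\begin{equation}
H^n_{\PV}\big(\CW_k(\fg,f)\big)\cong H^n(\fg)\oplus H^{n+1}(\fg).
\end{equation}
For $f\neq0$, the level of a graded quantization can be read off from its central charge (Corollary~\ref{cor:c}).
This extends the $\mathfrak{sl}_2$ parameter relation of \cite{GWB} to all $(\fg,f)$.

The Feynman rules of \cite{GWB} are an input to Theorem~\ref{thm:boundary}(b).
None of the other theorems uses them.
Our quantum comparison of the two theories concerns their boundary vertex algebras; we do not construct quantum factorization algebras for $W$-gravity (see Remark~\ref{rmk:quantumbulk}).

\subsection{Outline}
Section~\ref{sec:conventions} sets up the formalism and the affine example.
Section~\ref{sec:W} constructs the quantizations.
Section~\ref{sec:gravity} proves the splitting, and Section~\ref{sec:classification} derives the cohomology and the classification.
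Appendix~\ref{app} contains a lemma comparing two quantizations.

\subsection{Outlook}
\begin{enumerate}
\item In higher rank, the series $k(\hbar)$ selected by holomorphic gauge in $W$-gravity itself is unknown. By Corollary~\ref{cor:c}, it would suffice to compute the central charge.
\item The analogous classification for Lie superalgebras should be governed by their second and third cohomology. We have not worked this out.
\item The level $k=0$ needs other methods. For principal $f$ the bracket then vanishes, and the Poisson cohomology is infinite-dimensional.
\end{enumerate}

\subsection*{Attributions}
The neutral fields and the reduced quantum complex are due to Kac, Roan and Wakimoto \cite{KRW,KW}.
Theorem~\ref{thm:split} is a chiral analogue of Weinstein's splitting theorem \cite{We}; Losev \cite{Lo} proved a related decomposition for finite $W$-algebras.
The triangularity argument in its proof is familiar from Drinfel'd--Sokolov gauge fixing \cite{FORTW}.
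The passage from basic to variational cohomology follows \cite{BDSK}.
Lemma~\ref{lem:compare} is a version of the deformation theory in \cite{BN,Kh}, which we prove in the form we need.

\section{Poisson sigma models and Chern--Simons theory}\label{sec:conventions}

This section recalls standard material from \cite{DSK,LZ,KZ}.

\subsection{Variational polyvector fields}
Let $\CV=\C[\partial^nu_i]$ be an algebra of differential polynomials in finitely many even generators, with Poisson $\lambda$-bracket $\{u_i{}_\lambda u_j\}=H_{ji}(\lambda)$.
Adjoining odd variables $\theta^i$ of degree one, together with their derivatives, gives an algebra $\Theta(\CV)$.
The quotient $\fX(\CV)=\Theta(\CV)/\partial\Theta(\CV)$, with projection $\int$, carries the Schouten bracket
\begin{equation}
[F,G]=\int\Big(\frac{\delta F}{\delta\theta^i}\frac{\delta G}{\delta u_i}+(-1)^{|F|}\frac{\delta F}{\delta u_i}\frac{\delta G}{\delta\theta^i}\Big).
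\end{equation}
A vector field $\int X_i\theta^i\in\fX^1$ is the derivation $u_i\mapsto X_i$ commuting with $\partial$.
A bivector is a skew-symmetric sesquilinear bracket obeying the Leibniz rule.
The given bracket is $\pi=\int\tilde\pi$ with $\tilde\pi=\frac12\theta^jH_{ji}(\partial)\theta^i$, and its Jacobi identity is $[\pi,\pi]=0$.

The formulas
\begin{equation}
du_i=\frac{\delta\pi}{\delta\theta^i},\qquad d\theta^i=\frac{\delta\pi}{\delta u_i}
\end{equation}
define a square-zero derivation of $\Theta(\CV)$ that commutes with $\partial$.
It induces $[\pi,-]$ on $\fX(\CV)$, whose cohomology is the variational Poisson cohomology $H^\bullet_{\PV}(\CV)$.

An invertible change of generators $u'=\varphi(u)$ extends to $\Theta(\CV)$ by $\theta=D_\varphi^*\theta'$.
Here $D_\varphi$ is the Fr\'echet derivative and $*$ is the formal adjoint.
This \emph{cotangent lift} preserves the Schouten bracket, intertwines the differentials, and replaces $H$ by $D_\varphi HD_\varphi^*$.
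The same holds order by order when $\varphi$ is a formal power series.

If $u_i$ has weight $\Delta_i$, we give $\theta^i$ weight $1-\Delta_i$ and give $\partial,\lambda$ weight $1$.
In all our examples $\tilde\pi$ has weight $1$, so $d$ preserves weight.

\begin{dfn}
A \emph{quantization} of $\CV$ is a complete torsion-free $\C\hh$-module $V$, with compatible $\C[\hbar]$-linear vertex algebra structures on all $V/\hbar^nV$, such that $V/\hbar V$ is commutative.
It comes with an isomorphism of Poisson vertex algebras $V/\hbar V\cong\CV$, where the bracket is induced by $\{a_\lambda b\}=\hbar^{-1}[a_\lambda b]$.
Isomorphisms of quantizations are $\C\hh$-linear and induce the identity on $\CV$.
\end{dfn}

\subsection{The sigma model}\label{sec:sigma}
Promote $u_i$ and $\theta^i$ to superfields $\mathbf u_i$ and $\boldsymbol\theta^i$ of total degrees $0$ and $1$.
They are differential forms modulo $\mathrm dz$ on $\C\times\R$ or $\C\times\R_{\ge0}$.
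With $\partial=\partial_z$ and $\mathrm d'=\mathrm d\bar z\,\partial_{\bar z}+\mathrm dt\,\partial_t$, the action is
\begin{equation}
S_\CV=\frac1{2\pi\mathrm i}\int\mathrm dz\,\big(\boldsymbol\theta^i\mathrm d'\mathbf u_i-\tilde\pi(\mathbf u,\boldsymbol\theta)\big).
\end{equation}
The BV form is proportional to $\int\mathrm dz\,\delta\mathbf u_i\,\delta\boldsymbol\theta^i$, and the BV differential acts on superfields by $\mathrm d'-d$.
The Dirichlet boundary condition is $\boldsymbol\theta|=0$.

Both $\delta$ and $\mathrm d'$ are derivations commuting with $\partial_z$.
A cotangent lift therefore preserves $\int\mathrm dz\,\boldsymbol\theta^i\delta\mathbf u_i$ and the kinetic term.
Only integration by parts in $z$ is needed, so no boundary term appears.
Thus a change of generators is a local canonical transformation of the sigma model.

\subsection{The affine example}
Let $\fg$ be simple, with invariant form normalized by $\tr(\ad a\ad b)=2h^\vee(a|b)$.
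The affine algebra $\CV_k(\fg)$ has brackets $\{J_a{}_\lambda J_b\}=J_{[a,b]}+k\lambda(a|b)$.
Write $J_a=(B|a)$ and collect the odd variables into a $\fg$-valued variable $A$.
Then
\begin{equation}\label{eq:affine}
\tilde\pi=-\tfrac12(B|[A,A])+\tfrac k2(A|\partial A),\qquad dA=-\tfrac12[A,A],\qquad dB=k\partial A+[B,A].
\end{equation}
For $k\ne0$ its sigma model is Chern--Simons theory at level $k$ \cite{GW,KZ}.

Put $T=(\partial A|[A,A])=\frac13\partial(A|[A,A])$.
Invariance of the form and the Jacobi identity give $d(B|[A,A])=kT$ and $d(A|\partial A)=\frac12T$.
Hence
\begin{equation}\label{eq:cartan}
d\tilde\pi=-\tfrac k{12}\,\partial(A|[A,A]).
\end{equation}

\section{Boundary $W$-algebras for arbitrary nilpotents}\label{sec:W}

When the grading of $f$ is not even, the Drinfel'd--Sokolov constraints involve neutral fields.
We include these fields as central directions of a larger Lie algebra.
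The bulk theory then remains a chiral deformation of mixed BF theory.

\subsection{The classical $W$-algebra and its bulk theory}
Fix an $\mathfrak{sl}_2$-triple $(e,2x,f)$, allowing $e=x=f=0$.
Let $\fg=\bigoplus_{j\in\frac12\mathbb Z}\fg_j$ be the grading by $\ad x$, and put $\fn=\fg_{>0}$ and $\chi=(f|-)$.
Subscripts on elements of $\fg$ denote projections.

Let $\fz$ be a copy of the vector space $\fg_{1/2}$, and let $\fd=\fg\oplus\fz$ with $\fz$ central.
Extend the invariant form by zero on $\fz$, and set
\[
\omega\big((a,b),(a',b')\big)=\chi([b,b'])-\chi([a,a']),
\]
with both brackets taken in $\fg$.
Let $\CP$ be freely generated by fields $Y_\xi$, linear in $\xi\in\fd$, with
\begin{equation}\label{eq:P}
\{Y_\xi{}_\lambda Y_\eta\}=Y_{[\xi,\eta]}+\omega(\xi,\eta)+k\lambda(\xi|\eta).
\end{equation}
Writing $Y_{(a,b)}=J_a+\chi(a)+\Phi_b$ shows that $\CP=\CV_k(\fg)\otimes\CF$.
Here $\CF$ has the constant nondegenerate bracket $\{\Phi_b{}_\lambda\Phi_{b'}\}=\chi([b,b'])$.
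The origin $Y=0$ is the background $B=-f$, $\Phi=0$.
We give $Y_{(a,0)}$ weight $1-j$ for $a\in\fg_j$, and $\Phi_b$ weight $\frac12$.

The map $\iota:\fn\to\fd$, $\iota(a)=(a,a_{1/2})$, is a homomorphism because $[\fn,\fn]\subset\fg_{\ge1}$.
So $\fd$ is the vector space direct sum of two subalgebras,
\[
\fd=\fl\oplus\iota(\fn),\qquad\fl=\fg_{\le0}\oplus\fz.
\]
Both $\omega$ and the invariant form vanish on $\iota(\fn)\times\iota(\fn)$.
Hence the differential ideal $\CI$ generated by the $Y_{\iota(a)}$ satisfies $\{\CI_\lambda\CI\}\subset\CI[\lambda]$.
The classical $W$-algebra is the Hamiltonian reduction (cf.\ \cite{DSKV})
\begin{equation}\label{eq:defW}
\CW=\CW_k(\fg,f)=\{F\in\CP:\{\CI_\lambda F\}\subset\CI[\lambda]\}/\CI.
\end{equation}

The sigma model of $\CP$ is Chern--Simons theory around $B=-f$, together with the free sigma model of $\CF$.
The latter is absent for even gradings and is always contractible in the bulk, so we still call the whole theory Chern--Simons theory.
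Write its odd variable as $A=A_\fl+\iota(\psi)$, where $\psi=\sum\psi^\alpha t_\alpha$ for a homogeneous basis $t_\alpha$ of $\fn$.
The \emph{oper boundary condition} is
\begin{equation}\label{eq:oper}
\mathbf A_\fl|=0,\qquad\mathbf Y_{\iota(\fn)}|=0.
\end{equation}

Let $\fa\subset\Theta(\CP)$ be the differential ideal generated by $A_\fl$ and $Y_{\iota(\fn)}$.
It is stable under $d$, and $\CC_{\rm cl}=\Theta(\CP)/\fa$ is the classical boundary complex.
Its generators $J_v$ ($v\in\fg_{\le0}$), $\Phi_b$ and $\psi^\alpha$ all have positive weight.
With $\ell(a,b)=k(a|b)$, its differential is
\begin{equation}\label{eq:Q}
\begin{gathered}
Q\psi=-\tfrac12[\psi,\psi],\qquad Q\Phi_b=\chi([\psi,b]),\\
QJ_v=\sum_\alpha\big(\psi^\alpha J_{[t_\alpha,v]_{\le0}}-\psi^\alpha\Phi_{[t_\alpha,v]_{1/2}}\big)-\chi([\psi,v])+\ell(v,\partial\psi).
\end{gathered}
\end{equation}

Expand the bivector of $\CP$ in the generators of $\fa$.
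The constant part vanishes, and the linear part is the Hamiltonian of $Q$.
The cubic part vanishes because $\fl$ is a subalgebra.
The quadratic part encodes the brackets
\begin{equation}\label{eq:brackets}
\{J_v{}_\lambda J_{v'}\}=J_{[v,v']}+\lambda\ell(v,v'),\quad
\{\Phi_b{}_\lambda\Phi_{b'}\}=\chi([b,b']),\quad
\{J_v{}_\lambda\psi\}=-[v,\psi]_{>0},
\end{equation}
with the remaining pairs of generators commuting.
So our theory is the universal bulk of the dg Poisson vertex algebra $\CC_{\rm cl}$.
The $J_v$ and $\Phi_b$ generate a Poisson subalgebra of $\CP$ that maps isomorphically onto $\CP/\CI$.
Therefore $H^0(\CC_{\rm cl})=\CW$ as Poisson vertex algebras.

\subsection{Quantization in holomorphic gauge}
Let $P_+$ and $P_-$ be the projections of $\fg$ onto $\fn$ and $\fg_{\le0}$.
Put $M_\pm(a,b)=\tr(P_\pm\ad a\,P_\pm\ad b)$.
For $k(\hbar)\in k+\hbar\C\hh$, let $\CC_{k(\hbar)}$ be the $\hbar$-adic vertex superalgebra freely generated by $J,\Phi,\psi$, with $\lambda$-brackets $\hbar$ times \eqref{eq:brackets}.
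Define $Q$ by \eqref{eq:Q}, with products normally ordered as written.
In both formulas we now take
\begin{equation}\label{eq:ell}
\ell(a,b)=\big(k(\hbar)-h^\vee\hbar\big)(a|b)+\hbar M_+(a,b).
\end{equation}

For $\hbar=1$ and a numerical level $k$, these are the relations of the reduced complex of Kac and Wakimoto \cite[Secs.~2 and~4]{KW}.
They show that $Q$ is a square-zero derivation whose cohomology is the universal $W$-algebra $W^{k-h^\vee}(\fg,f)$.

Multiplying each generator of weight $\Delta$ by $r^\Delta$ changes the parameters in the relations by
\begin{equation}\label{eq:rescale}
(k(\hbar),\hbar)\longmapsto(rk(\hbar),r\hbar).
\end{equation}
Taking $r=\hbar^{-1}$ identifies $\CC_{k(\hbar)}$ over $\C(\!(\hbar^{1/2})\!)$ with the Kac--Wakimoto complex at level $k(\hbar)/\hbar-h^\vee$.
Since $\CC_{k(\hbar)}$ is torsion-free, $Q$ is a square-zero derivation over $\C\hh$ as well.
We define the $\hbar$-adic $W$-algebra by
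\[
W_{k(\hbar)-h^\vee\hbar}(\fg,f)=H^0(\CC_{k(\hbar)}).
\]

We use the following holomorphic-gauge rules from \cite[Secs.~2.3, 3.2, A.1 and~A.3]{GWB}.
The integrals behind them do not depend on the Lie algebra.
\begin{itemize}
\item[(R1)] A graph with one bulk vertex gives $\hbar$ times the corresponding term of the classical bracket, or the corresponding term of the classical differential. Quadratic terms in the differential are ordered symmetrically.
\item[(R2)] A wheel on two cubic vertices with color factor $C(\xi,\eta)$ shifts $k(\xi|\eta)$ by $-\frac12\epsilon\hbar\,C(\xi,\eta)$, in both the OPE and the differential. Here $\epsilon=1$ for two Dirichlet edges, $\epsilon=-1$ for two Neumann edges, and $\epsilon=0$ for mixed edges.
\end{itemize}
In \eqref{eq:oper}, the Dirichlet directions are $\fl$ and the Neumann directions are $\iota(\fn)$.
The argument of \cite{GWB} for the quantum master equation requires the wheel color factors to vanish on two Neumann inputs.
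This holds here because $\ad\fn$ raises the grading.
We do not repeat the analytic part of that argument.

\begin{thm}\label{thm:boundary}
Let $f\in\fg$ be any nilpotent and $k\in\C$.
\begin{enumerate}
\item[(a)] The cohomology of $\CC_{k(\hbar)}$ lies in degree zero and is a quantization of $\CW_k(\fg,f)$.
\item[(b)] The boundary complex that the holomorphic-gauge rules assign to Chern--Simons theory at level $k(\hbar)$, with boundary condition \eqref{eq:oper}, is $\CC_{k(\hbar)}$. Its cohomology is therefore $W_{k(\hbar)-h^\vee\hbar}(\fg,f)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Each weight space of $\CC_{k(\hbar)}$ is a bounded complex of finite free $\C\hh$-modules.
Its reduction modulo $\hbar$ is the corresponding weight space of $\CC_{\rm cl}$.
That complex has cohomology only in degree zero by Corollary~\ref{cor:W}, whose proof is purely classical.
So the quantum cohomology lies in degree zero, is free in each weight, and reduces to $H^0(\CC_{\rm cl})=\CW$.

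(b) The action has a cubic vertex of type $YAA$ and quadratic vertices of type $AA$.
Consider a connected graph with $V_3$ cubic and $V_2$ quadratic vertices.
Let it have $m$ insertions and $y$ uncontracted legs of type $Y$, and $m'$ insertions and $y'$ uncontracted legs of type $A$.
Counting the two ends of the edges gives
\[
V_3+2V_2+y=m+y'-m'.
\]
Ghost number forces $y'-m'=0$ in an OPE and $y'-m'=1$ in the differential.
So for generators the right side is at most $2$.

The graph therefore has at most one vertex, or else two cubic vertices, $y=0$, and only insertions of type $Y$.
Self-loops vanish, since the propagator pulls back to zero when its ends have the same $z$-coordinate.
Only the graphs of (R1) and (R2) remain.
The vertex $\omega$ is covered by (R1), being a cubic vertex with a constant in place of $Y$.

The central ideal $\fz\subset\fl$ is killed by every adjoint operator and preserved by the projections onto $\fl$ and $\iota(\fn)$.
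Hence the wheel traces can be computed on $\fd/\fz=\fg$.
They equal $M_-$ for two Dirichlet edges and $M_+$ for two Neumann edges.
We obtain \eqref{eq:Q} and \eqref{eq:brackets}, with symmetric ordering and with $\ell$ replaced by
\[
\ell'(a,b)=k(\hbar)(a|b)+\tfrac\hbar2\big(M_+(a,b)-M_-(a,b)\big).
\]

For $v\in\fg_{\le0}$ we have $P_+\ad v\,P_-=0$.
The Killing form therefore decomposes as
\[
2h^\vee(v|b)=M_+(v,b)+M_-(v,b)+M_0(v,b),\qquad M_0(v,b)=\tr(P_+\ad b\,P_-\ad v).
\]
Thus $\ell'(v,b)=\ell(v,b)+\frac\hbar2M_0(v,b)$.
If $b\in\fg_{\le0}$, then $M_0(v,b)=0$, so the OPEs are those of $\CC_{k(\hbar)}$.
In the differential, quasi-commutativity gives
\[
\sum_\alpha\big({:}J_{[t_\alpha,v]_{\le0}}\psi^\alpha{:}-{:}\psi^\alpha J_{[t_\alpha,v]_{\le0}}{:}\big)=-\hbar M_0(v,\partial\psi).
\]
Passing from the symmetric ordering to that of \eqref{eq:Q} thus subtracts $\frac\hbar2M_0(v,\partial\psi)$, which turns $\ell'$ into $\ell$.
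\end{proof}

\section{Chern--Simons theory and chiral $W$-gravity}\label{sec:gravity}

We now split $\CP$ near the Slodowy slice, keeping track of the constraints.
The level $k$ is arbitrary in this section.

\subsection{A splitting theorem}
The representation theory of $\mathfrak{sl}_2$ gives
\[
\fd=\fg^f\oplus\iota(\fn)\oplus\fr,\qquad\fr=[e,\fg_{\le-1}]\oplus\fz,
\]
where $\fg^f$ is the centralizer of $f$ and $\fg^f\oplus\fr=\fl$.
Let $w$, $p$ and $q$ be the generators $Y_\xi$ attached to homogeneous bases of the three summands.
Denote their odd partners by $\theta_w,\theta_p,\theta_q$.

The generators $w$ and $q$ have positive weight.
As differential ideals, $\CI=(p)$ and $\fa=(p,\theta_q,\theta_w)$.
Put $\CJ=(p,q)$ and $R=\C[\partial^nw]\cong\CP/\CJ$.
Let $\widehat\CP$ be the $\CJ$-adic completion of $\CP$.
Ideals in completions are understood to be closed.

\begin{thm}\label{thm:split}
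There is an invertible, weight-preserving change of generators of $\widehat\CP$ that preserves $\CI$ and $\CJ$, is the identity modulo $\CJ$, and brings the Poisson bivector to the form
\begin{equation}\label{eq:split}
\pi_\CP=\pi'(w,\theta_w)+\pi_{\beta\gamma},\qquad\pi_{\beta\gamma}=\int\sum_\alpha\theta_{q_\alpha}\theta_{p_\alpha}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the constraint matrix is invertible.}
Let $E(\partial)$ be the matrix differential operator over $R$ with $E_{\beta\alpha}(\lambda)=\{p_\alpha{}_\lambda q_\beta\}\bmod\CJ$.
Suppose $p_\alpha$ comes from $\fg_j$ and $q_\beta$ has weight $i$.
Then this entry has weight $i-j$.
Since $w$ and $\lambda$ have positive weight, the entry vanishes for $i<j$.
For $i=j$ it is the constant given by $\omega$.

For $j=\frac12$, the diagonal block is the nondegenerate form $\chi([-,-])$ on $\fg_{1/2}$.
For $j\ge1$, it pairs $a\in\fg_j$ with $[e,b]$, where $b\in\fg_{-j}$, by
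\[
-\chi([a,[e,b]])=\big([e,[f,a]]\,\big|\,b\big).
\]
This pairing is nondegenerate because $\ad e\ad f$ is invertible on $\fg_j$ for $j>0$.
So $E$ is block triangular with constant invertible diagonal blocks.
Its inverse is therefore again a differential operator over $R$.

\emph{Step 2: linear normalization.}
Modulo $\CJ$, the Poisson matrix of $(p,q)$ is $\left(\begin{smallmatrix}0&-E^*\\E&G\end{smallmatrix}\right)$ with $G^*=-G$.
Replace $q$ by
\[
E^{-1}q+\tfrac12E^{-1}G(E^*)^{-1}p.
\]
By the rule $H\mapsto D_\varphi HD_\varphi^*$, the matrix becomes $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo $\CJ$.
This change is invertible and homogeneous, and it fixes $w$ and $p$.

\emph{Step 3: a homotopy.}
Define the \emph{order} of $p,q$ to be $1$, that of $\theta_p,\theta_q$ to be $-1$, and that of $w,\theta_w$ and $\partial$ to be $0$.
Order is additive under the Schouten bracket.
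By Step 2, $\pi_\CP$ equals $\pi_{\beta\gamma}$, which has order $-2$, plus terms of order at least $-1$.

The differential $d_{\beta\gamma}$ of $\pi_{\beta\gamma}$ sends $q\mapsto\theta_p$ and $p\mapsto-\theta_q$, and kills the other generators.
Let $s$ be the odd derivation commuting with $\partial$ such that $s\theta_p=q$, $s\theta_q=-p$, and $s=0$ on the other generators.
Then
\begin{equation}\label{eq:homotopy}
d_{\beta\gamma}s+sd_{\beta\gamma}=N,
\end{equation}
where $N$ counts the factors $p,q,\theta_p,\theta_q$ and their derivatives.
All three operators descend to $\fX$.
Both $d_{\beta\gamma}$ and $s$ commute with $N$.
The operator $s$ raises order by two and preserves $\fa$.

\emph{Step 4: induction.}
Suppose that for some $m\ge-1$ we have reached
\[
\pi_\CP=\pi_{\beta\gamma}+\pi'+\sigma_m+\sigma_{m+1}+\cdots.
\]
Here $N\pi'=0$, and $\sigma_l$ has order $l$ and contains only terms with $N>0$.
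The part of $[\pi_\CP,\pi_\CP]=0$ of order $m-2$ reads
\[
2d_{\beta\gamma}\sigma_m+\delta_{m,2}[\pi',\pi']=0.
\]
The first term has $N>0$ and the second has $N=0$, so $d_{\beta\gamma}\sigma_m=0$.

By \eqref{eq:homotopy}, the vector field $X=sN^{-1}\sigma_m$ satisfies $[\pi_{\beta\gamma},X]=\sigma_m$.
It preserves weight and has order $m+2\ge1$.
So $\exp(\pm X)$ is an automorphism of $\widehat\CP$ that preserves $\CJ$ and is the identity modulo $\CJ$.
For one choice of sign it cancels $\sigma_m$.
All its other contributions have order greater than $m$, so the induction continues with $m+1$.
The orders of the successive vector fields tend to infinity, and hence the composite of the automorphisms converges.

It remains to check that each step preserves $\CI$.
The condition $\{\CI_\lambda\CI\}\subset\CI[\lambda]$ says that $\pi_\CP$ has a density in $\fa$.
As $\fa$ is spanned by monomials, $N^{-1}\sigma_m$ has such a density too, and therefore so does $X$.
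This means $X(p)\subset\CI$, so $\exp(\pm X)$ preserves $\CI$.
\end{proof}

The cotangent lift of this change preserves $\fa$.
Indeed, the partial derivatives of elements of $\CI$ with respect to $\partial^nw$ and $\partial^nq$ lie in $\CI$.

\begin{cor}\label{cor:W}
The cohomology of $\CC_{\rm cl}$ lies in degree zero, and $\CW\cong(R,\pi')$.
\end{cor}

\begin{proof}
The generators of $\CC_{\rm cl}=\Theta(\CP)/\fa$ have positive weight, so completion does not affect its weight spaces.
In the new generators it is $R[\partial^nq,\partial^n\theta_p]$, with $dw=0$ and $dq=\theta_p$.
This is a Koszul complex with cohomology $R$.
The bracket on \eqref{eq:defW} can be computed with any representatives.
The new generators $w$ are such representatives, and their bracket is $\pi'$.
\end{proof}

\subsection{Equivalence of the bulk-boundary systems}
By Corollary~\ref{cor:W}, $\CW$ is freely generated, so its sigma model is defined.
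For $\mathfrak{sl}_2$ this is the chiral gravity of \cite{GWB}.
As in that paper, classical observables are completed in Taylor degree.
When the bulk BV bracket is used, they are taken to have smooth, compactly supported first derivatives.

\begin{thm}\label{thm:bulk}
For every $(\fg,f,k)$, a formal local canonical transformation brings the Chern--Simons action around $B=-f$ to the form
\begin{equation}
S_\CP=S_\CW+S_{\beta\gamma}.
\end{equation}
It carries the oper boundary condition to the Dirichlet condition for $W$-gravity, together with $\mathbf p|=\boldsymbol\theta_q|=0$.

The resulting inclusion of $W$-gravity observables into Chern--Simons observables is a quasi-isomorphism on $\C\times\R_{\ge0}$, compatible with factorization products.
In the bulk it preserves the BV bracket, and it is a quasi-isomorphism on local functionals.
\end{thm}

\begin{proof}
Apply the cotangent lift of Theorem~\ref{thm:split} to the superfields.
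By Section~\ref{sec:sigma} it is canonical and preserves the kinetic term, so \eqref{eq:split} splits the action.
It involves only $\partial_z$ and preserves $\fa$, which gives the statement about boundary conditions.

The BV differential and the BV form are now sums over the two sets of fields.
So the observables depending only on $(\mathbf w,\boldsymbol\theta_w)$ form a subcomplex, which is a Poisson subalgebra in the bulk.

Let $s$ act on superfields by the formulas of Step 3.
It anticommutes with $\mathrm d'$ and with the $W$-gravity differential.
It respects the boundary condition because it preserves $\fa$.
By \eqref{eq:homotopy}, $-s/N$ contracts the complementary subcomplex $N>0$.
All these operations are local.
Hence they act on local functionals, and the inclusion respects factorization products.
\end{proof}

\begin{rmk}\label{rmk:quantumbulk}
For $\mathfrak{sl}_2$, an identification of the spaces of BV quantizations is deduced in \cite[Sec.~4.5]{GWB} from a local classical equivalence, by appeal to obstruction theory.
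Theorem~\ref{thm:bulk} supplies that classical equivalence for all $(\fg,f)$.
We neither reprove nor use the deduction, and compare the quantum boundary algebras directly instead.
\end{rmk}

\section{Classification of quantizations}\label{sec:classification}

From now on $k\neq0$.

\subsection{Cohomology of the deformation complex}
At nonzero level, gauge transformations act transitively on connections on the formal disk, with stabilizer Lie algebra $\fg$.
The splitting transfers this property to $\CW$.

\begin{thm}\label{thm:cohomology}
For every nilpotent $f$, every $k\neq0$ and every $n\ge0$,
\[
H^n_{\PV}\big(\CW_k(\fg,f)\big)\cong H^n(\fg)\oplus H^{n+1}(\fg),
\]
with the summands in weights $0$ and $1$, respectively.
In particular, $H^0_{\PV}=\C$, $H^1_{\PV}=0$, and $H^2_{\PV}$ is one-dimensional.
The last space is spanned by the class of the Poisson bivector $\pi_\CW$.
\end{thm}

\begin{proof}
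For $\CV$ as in Section~\ref{sec:conventions}, let $U$ be the span of the $\partial^nu_i$.
Let $d_1$ be the linear part of $d$, which maps $U$ to the span of the $\partial^n\theta^i$.
The ideals $(U,dU)$ and $(U,d_1U)$ coincide, so
\[
K(\CV)=\Theta(\CV)/(U,dU)=\Lambda(\operatorname{coker}d_1)
\]
is a dg algebra.
Both $K(\CV)$ and the injectivity of $d_1$ are unchanged by formal changes of generators that fix the origin.
They are also unchanged by tensoring with $\CF$ or with the $\beta\gamma$ factor, for which $d_1$ is bijective.

By Theorem~\ref{thm:split}, we may therefore compute both for $\CW$ by using $\CV_k(\fg)$ with origin $B=-f$.
There \eqref{eq:affine} gives
\[
d_1(\partial^nB)=k\,\partial^{n+1}A-[f,\partial^nA].
\]
As $k\neq0$, this map is injective, and the undifferentiated components of $A$ form a basis of its cokernel.
Since $dA=-\frac12[A,A]$, the algebra $K(\CW)$ is the Chevalley--Eilenberg complex $C^\bullet(\fg)$.
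Up to sign, its weight grading is the action of $x\in\fg$, which is trivial on cohomology.
So its cohomology is $H^\bullet(\fg)$, in weight $0$.

Next we show that $\Theta(\CW)\to K(\CW)$ is a quasi-isomorphism.
Filter the kernel by the number of factors in a monomial.
The associated graded differential is the Koszul differential of the injective map $d_1$, for which the ideal $(U,d_1U)$ is acyclic.
The filtration is finite in each degree and weight, because the generators of $\CW$ have positive weight.
Hence the kernel is acyclic.

Now use the exact sequence of complexes
\[
0\longrightarrow\Theta(\CW)/\C\xrightarrow{\ \partial\ }\Theta(\CW)\longrightarrow\fX(\CW)\longrightarrow0.
\]
The first two complexes have cohomology only in weight $0$.
Since $\partial$ raises weight by one, it induces zero on cohomology.
The long exact sequence gives the stated formula.
For simple $\fg$ we have $H^1(\fg)=H^2(\fg)=0$ and $H^3(\fg)=\C$, which gives the low degrees.

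It remains to show that $[\pi_\CW]\neq0$.
For any $\CV$ there is a unique $\gamma$ of degree three with $d\tilde\pi=\partial\gamma$.
Adding a total derivative to $\tilde\pi$ changes $\gamma$ by a coboundary.
So the class of $\gamma$ in $H^3(K(\CV))$ is invariant under formal changes of generators that fix the origin.
This class is additive under tensor products, and it vanishes if $\pi$ is exact.

For $\CF$ and the $\beta\gamma$ factor we have $\gamma=0$.
So the class for $\CW$ equals the class for $\CV_k(\fg)$.
By \eqref{eq:cartan} it is $-\frac k{12}(A|[A,A])$, a nonzero multiple of the Cartan class.
\end{proof}

\begin{rmk}
Since $H^4(\fg)=0$, the weight-one part of $H^3_{\PV}(\CW)$ vanishes.
Weight-one trivectors are the rotation-invariant functionals of ghost number one built from the superfields and $\partial_z$.
Thus any BV-closed anomaly of this form in $W$-gravity is the variation of a counterterm of the same form, at whatever loop order it occurs.
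\end{rmk}

\subsection{The classification}
A \emph{frame} of a quantization $V$ of $\CW$ is a choice of lifts of the generators $w_i$.
Fix a total order on the variables $\partial^nw_i$.
A frame identifies $V$ with $\CW\hh$, by sending each ordered monomial to the right-nested normally ordered product of its lifted factors.
The \emph{structure matrix} of the frame has entries $\{w_i{}_\lambda w_j\}\in\CW[\lambda]\hh$.
Lemma~\ref{lem:compare} compares structure matrices order by order.

\begin{thm}\label{thm:main}
Let $\fg$ be simple, $f\in\fg$ nilpotent, and $k\neq0$.
Every quantization of $\CW_k(\fg,f)$ is isomorphic to
\[
W_{k(\hbar)-h^\vee\hbar}(\fg,f)
\]
for exactly one $k(\hbar)\in k+\hbar\C\hh$.
If the quantization is graded by weight, with $\hbar$ of weight zero, the isomorphism can be chosen to be graded.
\end{thm}

\begin{proof}
Write $V_{k(\hbar)}=W_{k(\hbar)-h^\vee\hbar}(\fg,f)$.
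Choose a homogeneous frame for the constant series $k(\hbar)=k$, with structure matrix $H(\hbar)$.
Apply \eqref{eq:rescale} with $r=k/k(\hbar)\in1+\hbar\C\hh$.
It shows that $V_{k(\hbar)}$ is obtained from $V_k$ by the substitution $\hbar\mapsto r\hbar$.
So $V_{k(\hbar)}$ has a standard frame with structure matrix $rH(r\hbar)$.
Adding $t\hbar^n$ to $k(\hbar)$, where $n\ge1$, therefore changes the structure matrix by
\begin{equation}\label{eq:KS}
-\frac tk\,\hbar^nH(0)+O(\hbar^{n+1}).
\end{equation}
Here $H(0)$ is the matrix of $\pi_\CW$.

\emph{Existence.}
Let $V$ be any quantization.
Suppose we have a frame of $V$ and a series $k(\hbar)$ such that the structure matrices of $V$ and $V_{k(\hbar)}$ agree modulo $\hbar^n$.
For $n=1$ any choice works.

By Lemma~\ref{lem:compare}(b), the difference at order $\hbar^n$ is a cocycle.
By Theorem~\ref{thm:cohomology}, it equals $a\pi_\CW+[\pi_\CW,X]$ for some $a\in\C$ and some vector field $X$.
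We remove the first term using \eqref{eq:KS} and the second using Lemma~\ref{lem:compare}(c).
Both corrections are $O(\hbar^n)$, so the frames and the series converge as $n\to\infty$.

In the limit the structure matrices agree, and Lemma~\ref{lem:compare}(a) gives an isomorphism.
If $V$ is graded, all frames and all $X$ can be taken homogeneous.

\emph{Uniqueness.}
Suppose $V_{k(\hbar)}\cong V_{k'(\hbar)}$, where $k'(\hbar)-k(\hbar)=t\hbar^n+O(\hbar^{n+1})$ and $t\neq0$.
Then a single quantization has two frames whose structure matrices differ by \eqref{eq:KS}.
Write the difference of the frames as $\hbar^mX+O(\hbar^{m+1})$ with $m\ge1$.

If $m<n$, Lemma~\ref{lem:compare}(c) gives $[\pi_\CW,X]=0$.
Since $H^1_{\PV}=0$, we have $X=\{F_\lambda-\}|_{\lambda=0}$ for some $F\in\CW$.
For a lift $\hat F$, the operator $\hbar^{-1}\hat F_{(0)}$ is a derivation of the quantization.
So $\exp(\pm\hbar^{m-1}\hat F_{(0)})$ is an automorphism of the quantization.
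Applying it to one frame leaves that frame's structure matrix unchanged.
For the appropriate sign, the frames then agree modulo $\hbar^{m+1}$.

After finitely many steps the frames agree modulo $\hbar^n$.
Lemma~\ref{lem:compare}(c) now says that $(t/k)\pi_\CW$ is exact, contradicting Theorem~\ref{thm:cohomology}.
\end{proof}

\subsection{Matching of parameters}
By Theorem~\ref{thm:main}, any scheme for quantizing $W$-gravity that deforms its Dirichlet boundary algebra produces an oper boundary algebra of Chern--Simons theory.
We now find the level.
Call a weight-two element $T$ of a graded quantization a \emph{stress tensor} if $T_{(0)}=\hbar\partial$ and $T_{(1)}$ is $\hbar$ times the weight.
Let $\rho$ be the Weyl vector of a positive system for which $x$ is dominant.

\begin{cor}\label{cor:c}
A graded quantization of $\CW_k(\fg,f)$ has a unique stress tensor.
It satisfies $[T_\lambda T]=\hbar(\partial T+2\lambda T+\frac{c_\hbar}{12}\lambda^3)$, where
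\begin{equation}\label{eq:c}
c_\hbar=-12(x|x)\,k(\hbar)+\big(\dim\fg_0-\tfrac12\dim\fg_{1/2}+24\rho(x)\big)\hbar-\frac{h^\vee\dim\fg}{k(\hbar)}\,\hbar^2.
\end{equation}
For $f\neq0$, two graded quantizations are isomorphic if and only if their central charges agree.
\end{cor}

\begin{proof}
First let $Z\in\CW$ have weight two, and suppose its classical modes $Z_{(0)}$ and $Z_{(1)}$ vanish.
Since $H^0_{\PV}=\C$, we have $Z=\partial Z'$ with $Z'$ of weight one.
Then $Z'_{(0)}=-Z_{(1)}=0$, so $Z'$ is the derivative of a constant.
Hence $Z=0$.
Applying this to the leading coefficient of a difference shows that stress tensors are unique, also over $\C[\![\hbar^{1/2}]\!]$.

By Theorem~\ref{thm:main}, we may assume that the quantization is $V_{k(\hbar)}$.
Over $\C(\!(\hbar^{1/2})\!)$ it becomes $W^{\tau-h^\vee}(\fg,f)$ with $\tau=k(\hbar)/\hbar$.
By \cite{KRW,KW}, this algebra has a conformal vector $L$ that induces the weight grading and has central charge
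\[
\dim\fg_0-\tfrac12\dim\fg_{1/2}-\frac{12}{\tau}\,|\rho-\tau x|^2.
\]
If $\hbar L$ had a pole in $\hbar^{1/2}$, its leading coefficient would be a nonzero $Z$ as above.
So $T=\hbar L$ is regular, and by uniqueness it is even in $\hbar^{1/2}$.
Multiplying the central charge by $\hbar$ and using $12|\rho|^2=h^\vee\dim\fg$ gives \eqref{eq:c}.

If $f\ne0$, then $(x|x)\neq0$.
So \eqref{eq:c} determines $k(\hbar)$ order by order.
\end{proof}

For $\mathfrak{sl}_2$, formula \eqref{eq:c} reads $c_\hbar=-6k(\hbar)+13\hbar-6\hbar^2/k(\hbar)$.
Combined with the one-loop result $c_\hbar=c(\hbar)+13\hbar$ for chiral gravity, it recovers the relation between couplings found in \cite{GWB}.
For the principal and minimal nilpotents of $\mathfrak{sl}_3$ it gives, respectively,
\[
c_\hbar=-24k(\hbar)+50\hbar-\frac{24\hbar^2}{k(\hbar)},\qquad
c_\hbar=-6k(\hbar)+25\hbar-\frac{24\hbar^2}{k(\hbar)}.
\]

\appendix
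\section{Comparing two quantizations}\label{app}

A vertex algebra is determined by its vacuum, $\partial$, the normally ordered product $a\cdot b$, and the $\lambda$-bracket.
For the divided bracket, the Wick formula reads
\begin{equation}\label{eq:wick}
\{a_\lambda\,b\cdot c\}=\{a_\lambda b\}\cdot c+b\cdot\{a_\lambda c\}+\hbar\int_0^\lambda\{\{a_\lambda b\}_\mu c\}\,\mathrm d\mu.
\end{equation}
Quasi-commutativity and quasi-associativity express $a\cdot b-b\cdot a$ and $(a\cdot b)\cdot c-a\cdot(b\cdot c)$ as $\hbar$ times universal expressions in $\partial$, the product and the divided bracket.

\begin{lem}\label{lem:compare}
Identify two framed quantizations of $\CW$ with $\CW\hh$.
Suppose their structure matrices agree modulo $\hbar^n$, where $n\ge1$.
\begin{enumerate}
\item[(a)] Their divided brackets agree modulo $\hbar^n$. Their products and translation operators agree modulo $\hbar^{n+1}$.
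\item[(b)] The coefficient of $\hbar^n$ in the difference of the structure matrices is a cocycle in $\fX^2(\CW)$.
\item[(c)] Changing a frame by $w_i\mapsto w_i+\hbar^nX_i+O(\hbar^{n+1})$ changes its structure matrix by $\pm\hbar^n[\pi_\CW,X]+O(\hbar^{n+1})$, with a universal sign.
\end{enumerate}
\end{lem}

\begin{proof}
Use primes for the second structure.
Let $(S_r)$ be statement (a) with $r$ in place of $n$.
Then $(S_0)$ holds.

Assume $(S_r)$ and set
\[
D_r(a,b)=\hbar^{-r}\big(\{a_\lambda b\}-\{a_\lambda b\}'\big)\bmod\hbar.
\]
Since $\partial\equiv\partial'$ modulo $\hbar^{r+1}$, the map $D_r$ is sesquilinear and skew-symmetric.
The products and the last terms of \eqref{eq:wick} also agree modulo $\hbar^{r+1}$, so $D_r$ obeys the Leibniz rule.
Thus $D_r$ is a bivector, and it is determined by its values on generators.

Suppose $r<n$.
Then these values vanish, so the brackets agree modulo $\hbar^{r+1}$.
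It follows that the commutators and associators of the two products agree modulo $\hbar^{r+2}$.
Hence
\[
\nu(a,b)=\hbar^{-r-1}(a\cdot b-a\cdot'b)\bmod\hbar
\]
is a symmetric Hochschild cocycle with $\nu(1,-)=0$.
In other words, $ab+\varepsilon\nu(a,b)$ is a commutative associative unital product on $\CW[\varepsilon]/(\varepsilon^2)$.

Consider the algebra homomorphism from the polynomial ring $\CW$ to this algebra that fixes each variable.
By the construction of the identifications with $\CW\hh$, we have $\nu(y,M)=0$ whenever $y$ is a variable and $yM$ is an ordered monomial.
By induction on length, the homomorphism fixes every monomial.
This forces $\nu=0$, so the products agree modulo $\hbar^{r+2}$.

Consequently $\hbar^{-r-1}(\partial-\partial')$ reduces to a derivation of $\CW$.
It kills all the variables $\partial^mw_i$, so it vanishes.
This proves $(S_{r+1})$, and (a) follows by induction.

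For (b), subtract the two Jacobi identities and take the coefficient of $\hbar^n$.
Terms quadratic in the difference of the brackets are $O(\hbar^{2n})$.
What remains is the linearized Jacobi identity $[\pi_\CW,D_n]=0$.

For (c), the new identification with $\CW\hh$ differs from the old one by $1+\hbar^nX$ modulo $\hbar^{n+1}$.
So at order $\hbar^n$ the bracket changes by $\{Xa_\lambda b\}+\{a_\lambda Xb\}-X\{a_\lambda b\}$.
Up to sign, this is $[\pi_\CW,X]$.
\end{proof}

\end{document}
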